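\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tcolorbox}
\usepackage[authoryear,square]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Truthful Participatory Budgeting and\\ Heterogeneous Facility Location with Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study heterogeneous facility location when the $m$ available facilities have different costs, and those that are built must fit in a budget. Each agent has a private position and a private set of facilities that she approves. Without the positions, this is approval-based participatory budgeting. Our main result is a polynomial-time mechanism without money that is strategyproof in expectation and approximates the optimal social welfare within a factor of $O(\log\log m)$, for any number of agents and any public costs and values of the facilities. The mechanism uses the overlaps between the supporters of different facilities, and we prove that such information is necessary. For participatory budgeting, the best strategyproof mechanisms that see only approval counts have ratio $\Theta(\log m)$ when all facilities have the same value, and $\Theta(m)$ in general. Randomization is also necessary: deterministic mechanisms have ratio $\Omega(\sqrt m)$, and $\Omega(m)$ if they are anonymous.
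\end{abstract}

\section{Introduction}
Facility location is the standard testing ground for \emph{approximate mechanism design without money} \citep{PT}. In most of this literature the facilities are given, and the only question is where they should go. \citet{DFV} added the question of \emph{what} to build. In their model the agents have approval preferences over $m$ heterogeneous facilities, of which only $k$ can be opened. They showed that opening the $k$ most approved facilities at the center of the line is strategyproof and $2$-approximate. They closed by asking what can be done when the facilities have different costs and the constraint is a budget.

That is the form in which the problem arises in practice. Cities run \emph{participatory budgeting} elections, in which residents cast approval ballots over projects with very different prices. Costs, however, change the incentives. A resident who approves a swimming pool and ten playgrounds may hide her approval of the pool, because the pool would use up the money for the playgrounds. Rules such as greedy selection and exact welfare maximization are therefore manipulable, and the known strategyproofness results assume equal costs, or divisible projects with utility measured in money spent. To our knowledge, it was not known how much welfare a truthful rule can guarantee in general.

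\subsection{Our setting}
There are $m$ facilities, each with a public \emph{cost} and a public \emph{value}, and a budget. An agent collects the value of every built facility that she approves. We consider two settings.
\begin{itemize}
\item \emph{Voting} setting: The facilities have no locations, and the approval sets are private. This is participatory budgeting.
\item \emph{General} setting: The facilities are also located in $[0,1]$, and their value to an agent decreases with her distance from them. Both positions and approval sets are private.
\end{itemize}
The most important special case is that of \emph{unit values}, where an agent counts the approved facilities that are built. With unit values and equal costs, the general setting is the sum model of \citet{DFV}. Table~\ref{tab} summarizes our bounds on the approximation ratio of strategyproof mechanisms.

\begin{table}[t]
\centering
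\begin{tabular}{l||c|c}
& Unit values & Arbitrary values\\ \hline
Deterministic, anonymous & $\Theta(m)$ & $\Omega(m)$\\
Deterministic & $[\Omega(\sqrt m),\,m]$ & $\Omega(\sqrt m)$\\
Randomized, score-based & $\Theta(\log m)$ & $\Theta(m)$\\
Randomized & $[2-o(1),\,O(\log\log m)]$ & $[2-o(1),\,O(\log\log m)]$
\end{tabular}
\caption{Our bounds for the voting setting. In the general setting the upper bounds at most double, and the lower bounds for randomized mechanisms continue to hold.}
\label{tab}
\end{table}

\subsection{Discussion of our results}
We first show that costs make deterministic mechanisms very weak. Their ratio is $\Omega(\sqrt m)$ even for unit values (Theorem~\ref{thm:det}). If they are anonymous, then they are at most a constant factor better than building only the single most approved facility (Theorem~\ref{thm:anon}).

We then consider randomized \emph{score-based} mechanisms, which see only the number of approvals of each facility. This class contains the greedy rules, the welfare maximizer, and all their randomized perturbations. Its best strategyproof ratio is $\Theta(\log m)$ for unit values and $\Theta(m)$ for arbitrary values (Theorem~\ref{thm:score}).

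Our main result breaks both of these barriers. The \emph{Leave-Out mechanism} is strategyproof in expectation, runs in polynomial time, and has ratio $O(\log\log m)$ for arbitrary costs and values (Theorem~\ref{thm:main}). More precisely, its ratio is $O(\log\log M)$, where $M\le m$ is the total cost of all facilities divided by the budget.

The idea is as follows. When the mechanism decides on a facility $j$, it ignores the votes that the supporters of $j$ cast for facilities with less value per unit of cost. An agent then cannot help her playgrounds by hiding the pool. The difficulty is that every facility is now judged in a different election, and agents can exploit the discrepancies between these elections. We design a smooth selection rule in which every such discrepancy is outweighed by the direct effect of a truthful vote. This works when any two value-to-cost ratios are either equal or a factor $\Theta(\log m)$ apart, and it then gives a constant approximation. Enforcing this separation costs the factor $O(\log\log m)$.

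We do not know whether a constant ratio is possible; our lower bound for unrestricted randomized mechanisms is only $2-o(1)$ (Theorem~\ref{thm:two}). We have also not tried to optimize the constants, which are large.

\subsection{Related Work}
The closest work is that of \citet{DFV}, from which we take the model and the device of placing all facilities at the center. \citet{KV} studied a variant in which one facility is built at one of several candidate locations. Neither paper has costs. We refer to \citet{survey} for the wider literature on truthful facility location.

Approval-based participatory budgeting, with utility given by the number or by the cost of the approved funded projects, was formalized by \citet{TF}; see also the survey of \citet{AS}. \citet{GKSA} proved that knapsack voting is strategyproof and welfare-maximizing when projects are divisible and utility is the money spent in agreement with the voter. In our terms, all facilities then have the same value-to-cost ratio. \citet{MSRE} examined the manipulability of standard rules for indivisible projects. For private cardinal utilities, \citet{BDG} gave truthful mechanisms whose ratios are polynomial in $m$. Knapsack problems without money have also been studied when each item belongs to a single agent \citep{DG,CKK}. In our problem every item is a public good.

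Several of our ingredients have precedents. Making a decision independent of the reports of its beneficiaries is the principle behind bid-independent auctions \citep{GHKSW}. Weighting outcomes by a power of their welfare, with a logarithmic exponent, appears in \citet{FTZ}, who use it together with verification. Designing a truthful fractional rule and rounding it with exact marginals follows \citet{LS} and \citet{DG}, and our rounding step is systematic sampling \citep{Madow}.

\section{Preliminaries}
There are $n$ \emph{agents} and a set $[m]$ of \emph{facilities}. Facility $j$ has a cost $c_j\in(0,1]$ and a value $w_j>0$. A set $S\subseteq[m]$ is \emph{feasible} if $\sum_{j\in S}c_j\le1$. We write $M=\sum_j c_j\le m$. Agent $i$ has an \emph{approval set} $A_i\subseteq[m]$, which may be empty. The \emph{supporters} of $j$ are $N_j=\{i: j\in A_i\}$, and its \emph{score} is $n_j=|N_j|$.

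In the \emph{voting setting}, an outcome is a feasible set $S$, and agent $i$ has utility $\sum_{j\in S\cap A_i}w_j$. In the \emph{general setting}, agent $i$ also has a position $x_i\in[0,1]$, the outcome also specifies a location $y_j\in[0,1]$ for each $j\in S$, and her utility is $\sum_{j\in S\cap A_i}w_j(1-|x_i-y_j|)$. The \emph{social welfare} is the sum of the utilities.

A \emph{mechanism} maps the reports of the agents to a probability distribution over outcomes; in particular, the budget must be respected in every realization. It is \emph{strategyproof} (in expectation) if no agent can increase her expected utility by misreporting, whatever the others report. Its \emph{approximation ratio} is the supremum, over all instances with $m$ facilities and any number of agents, of the optimal social welfare divided by its expected social welfare. A mechanism is \emph{anonymous} if permuting the agents does not change its output, and \emph{score-based} if its output depends on the reported approval sets only through $(n_1,\dots,n_m)$.

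The following lemma lets us work in the voting setting from now on.

\begin{lemma}\label{lem:loc}
A strategyproof mechanism with ratio $\rho$ for the voting setting yields one with ratio at most $2\rho$ for the general setting. A strategyproof mechanism with ratio $\rho$ for the general setting yields a randomized one with ratio at most $\rho$ for the voting setting.
\end{lemma}
\begin{proof}
For the first claim, ignore the positions and locate every chosen facility at $1/2$. The utility of agent $i$ is then her voting utility times $1-|x_i-1/2|\ge1/2$, a factor that no report can affect. The optimal welfare is at most that of the voting instance. For the second claim, give every agent position $0$, run the mechanism, and keep each chosen facility $j$ with probability $1-y_j$. This preserves all expected utilities and the optimal welfare.
\end{proof}

\section{Deterministic mechanisms}
Throughout this section the values are unit. Building only the most approved facility, with ties broken in a fixed order, is anonymous, strategyproof and $m$-approximate. We show that a polynomial loss is unavoidable. We use \emph{big} facilities of cost $1$, and a set $C$ of \emph{small} facilities of cost $1/|C|$ each. A big facility cannot be built together with anything else.

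\begin{theorem}\label{thm:det}
Every deterministic strategyproof mechanism has ratio at least $\lfloor\sqrt{m-1}\rfloor$.
\end{theorem}
\begin{proof}
Let $t=\lfloor\sqrt{m-1}\rfloor$. There are $m-1$ small facilities and one big facility. Agents $1,\dots,t$ approve only the big facility, and agent $0$ approves $C$. If no small facility is built, the welfare is at most $t$, while the optimum is at least $t^2$. So suppose that some $a\in C$ is built. By strategyproofness, $a$ is also built when agent $0$ truly approves only $a$. In that instance the welfare is $1$, while the optimum is $t$.
\end{proof}

For anonymous mechanisms, we obtain a tight bound by merging the supporters of many big facilities into one group, an agent at a time.

\begin{theorem}\label{thm:anon}
Every anonymous deterministic strategyproof mechanism has ratio at least $\lfloor m/2\rfloor$.
\end{theorem}
\begin{proof}
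Let $t=\lfloor m/2\rfloor$, and suppose that the ratio is $\rho<t$. There are $t$ small and $t$ big facilities, plus an unapproved facility of cost $1$ if $m$ is odd. There is a special agent $0$, and $t$ ordinary agents who approve only big facilities. Call a profile $Q$ of the ordinary agents \emph{open} if some report of agent $0$ causes a small facility to be built. If $Q$ is open and agent $0$ reports $C$, then by strategyproofness only small facilities are built. Their number is the welfare, so it is at least $t/\rho>1$, and hence at least $2$.

For $u=0,\dots,t-1$ we construct an open profile $Q_u$ and a set $X_u$ of $t-u$ big facilities. In $Q_u$, some $u$ ordinary agents approve $X_u$, and the other $t-u$ approve distinct singletons in $X_u$. The profile $Q_0$ is open: when agent $0$ reports $C$ the optimum is $t$, while a big facility has welfare $1$.

Now let $Q_u$ be open, with $u\le t-2$. On the input $(Q_u,X_u)$, where the second entry is the report of agent $0$, the welfare must be positive, so some $j\in X_u$ is built. Let $i$ be the agent who approves only $j$, and obtain $Q'$ from $Q_u$ by changing her report to $X_u$. By anonymity, $j$ is built on $(Q',\{j\})$.

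Suppose that agent $0$ truly approves $C\cup\{j\}$. Against $Q_u$ she can secure utility $2$, so $j$ is not built on $(Q_u,C\cup\{j\})$. Strategyproofness for $i$ implies that $j$ is not built on $(Q',C\cup\{j\})$ either. But agent $0$ can secure utility $1$ against $Q'$ by reporting $\{j\}$. Hence a small facility is built on $(Q',C\cup\{j\})$, and $Q'$ is open.

Next, let agent $0$ report $C$, and let the $u+1$ agents who report $X_u$ switch to $X_{u+1}=X_u\setminus\{j\}$ one at a time. Before each switch, the switching agent has utility $0$, so no facility in $X_u$ is built after it. Since the welfare is positive, a small facility is still built. The resulting profile $Q_{u+1}$ is therefore open.

In $Q_{t-1}$, all $t$ ordinary agents approve the same big facility, and agent $0$ can have some $a\in C$ built. If she truly approves only $a$, then $a$ is built. The welfare is then $1$ and the optimum is $t$, a contradiction.
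\end{proof}

\section{Score-based mechanisms}
Randomization helps considerably. For arbitrary values, building one uniformly random facility is strategyproof and $m$-approximate. For unit values, we can do better by guessing a cost scale.

\begin{tcolorbox}[title=Random-Scale mechanism]
\begin{enumerate}
\item Choose $\ell\in\{0,\dots,\lceil\log_2m\rceil\}$ uniformly at random.
\item Among the facilities of cost at most $2^{-\ell}$, build the $2^\ell$ most approved ones (or all, if there are fewer), breaking ties in a fixed order.
\end{enumerate}
\end{tcolorbox}

It turns out that both of these simple mechanisms are asymptotically optimal in their class.

\begin{theorem}\label{thm:score}
The best ratio of a strategyproof score-based mechanism is $\Theta(\log m)$ for unit values, and lies in $[m/2,m]$ for arbitrary values.
\end{theorem}
\begin{proof}
Consider Random-Scale with $\ell$ fixed. An extra approval for $j$ either changes nothing, or brings in $j$ in place of one other facility. So neither dropping a false approval nor adding a true one can hurt an agent, and the mechanism is strategyproof. Assign each facility of an optimal set to the largest available $\ell$ such that its cost is at most $2^{-\ell}$. At most $2^{\ell+1}$ facilities are assigned to $\ell$, so the choice $\ell$ recovers at least half of their welfare. The ratio is thus at most $2(\lceil\log_2m\rceil+1)$.

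For the lower bounds, take groups $C_1,\dots,C_L$, where $C_\ell$ consists of identical facilities with total cost $1$ and total value $V_\ell=3^{L-\ell}$. For arbitrary values, each group is a single facility and $L=m$. For unit values, $C_\ell$ has $3^{L-\ell}$ facilities and $L=\lfloor\log_3(2m+1)\rfloor$; any remaining facilities are unapproved. We show that the ratio $\rho$ is at least $L/2$.

Fix a large integer $q$, and let $n=q^L+1$. For a score vector $s$, let $b_\ell(s)$ be the expected spending on $C_\ell$, so that $\sum_\ell b_\ell(s)\le1$. Let $s^\ell$ give score $q^t$ to the facilities of $C_t$ for $t\le\ell$, and score $0$ to all others. Put $a_\ell=b_\ell(s^\ell)$. At $s^\ell$, the optimum is at least $q^\ell V_\ell$ and the welfare is at most $q^\ell V_\ell a_\ell+q^{\ell-1}3^L$. Hence $a_\ell\ge1/\rho-3^L/q$.

Fix $t<\ell$, and move from $s^{\ell-1}$ to $s^\ell$ by raising the scores in $C_\ell$ together, one unit at a time. The score vector after any step is realized by a profile in which some agent approves exactly $C_t\cup C_\ell$. She can undo the step by reporting $C_t$. So her utility $V_tb_t+V_\ell b_\ell$ does not decrease in any step, and
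\[
b_t(s^\ell)\ge b_t(s^{\ell-1})-3^{t-\ell}a_\ell .
\]
Summing over $\ell>t$ and then over $t$, we obtain
\[
1\ge\sum_t b_t(s^L)\ge\sum_t a_t-\sum_\ell a_\ell\sum_{t<\ell}3^{t-\ell}\ge\frac12\sum_\ell a_\ell\ge\frac L2\Big(\frac1\rho-\frac{3^L}{q}\Big).
\]
Letting $q\to\infty$ gives $\rho\ge L/2$.
\end{proof}

\section{Unrestricted randomized mechanisms}
We now prove our main result. Throughout the section, let
\[
\beta=\max\{1,\lceil\log_2M\rceil\},\qquad \kappa=7+\lceil\log_2(\beta+2)\rceil,\qquad K=2^\kappa .
\]
Thus $M2^{-\beta}\le1$ and $K\ge128(\beta+2)$.

We first consider a set $P$ of facilities with \emph{rates} $r_j>0$ that are \emph{separated}: whenever $r_\ell<r_j$, we have $r_\ell\le r_j/K$. The rates will be rounded value-to-cost ratios. We design a rule that outputs a fractional solution $z\in[0,1]^P$, for which agent $i$ has utility $\sum_{j\in A_i\cap P}r_jc_jz_j$. We will show that this rule has two properties:
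\begin{itemize}
\item It spends $O(1)$ and obtains a constant fraction of the optimal welfare (Lemma~\ref{lem:welfare}).
\item It is strategyproof (Lemma~\ref{lem:sp}).
\end{itemize}
We then round it (Lemma~\ref{lem:round}) and remove the separation assumption.

The \emph{density} of $j\in P$ is $d_j=r_jn_j$, its welfare per unit of cost. For $r_\ell<r_j$, the \emph{density of $\ell$ as seen from $j$} is $d_\ell^j=r_\ell|N_\ell\setminus N_j|$. By separation, $r_\ell n_j\le d_j/K$, so
\begin{equation}\label{eq:seen}
d_\ell-d_j/K\le d_\ell^j\le d_\ell .
\end{equation}

The rule uses two smooth substitutes for the indicator of $t\ge1$. Let $\gamma:[0,\infty)\to[0,1)$ be the piecewise linear function through the points $(0,0)$ and $(2^p,1-2^{-p-1})$ for $p=0,1,2,\dots$ Its slope is $1/2$ on $(0,1]$ and $4^{-p-1}$ on $(2^p,2^{p+1}]$. Hence $\gamma$ is increasing and concave, and satisfies $\frac12\min\{s,1\}\le\gamma(s)\le\min\{s,1\}$ and $\gamma'(s/2)\le4\gamma'(s)$. For $t\ge0$, define
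\[
F(t)=\min\{1,\max\{t,1/2\}\}^\beta,\qquad G(t)=\gamma\big(\max\{t,1/4\}^\beta\big).
\]
Let $f(t)=tF'(t)$ and $g(t)=tG'(t)$, with left derivatives at breakpoints. Explicitly, $f(t)=\beta t^\beta$ for $t\in(1/2,1]$, and $g(t)=\beta t^\beta\gamma'(t^\beta)$ for $t>1/4$; both vanish elsewhere.

\begin{tcolorbox}[title=Leave-Out rule (fractional; separated rates)]
\begin{enumerate}
\item For each $j\in P$ and $v>0$, let
\[
R_j(v)=1+\sum_{\ell\in P:\,r_\ell\ge r_j}c_\ell\,F(d_\ell/v)+\sum_{\ell\in P:\,r_\ell<r_j}c_\ell\,G(d_\ell^j/v).
\]
\item If $d_j=0$, set $z_j=0$. Otherwise, set
\[
z_j=\int_{1/2}^1\frac{F'(t)}{R_j(d_j/t)^2}\,dt=\int_0^\infty\frac{f(d_j/v)}{R_j(v)^2}\,\frac{dv}v .
\]
\end{enumerate}
\end{tcolorbox}

Since $R_j\ge1$, we have $z_j\in[0,1]$. Informally, facility $j$ makes a random bid $v\in[d_j,2d_j]$. The quantity $R_j(v)$ measures the total cost of the facilities that outbid it, as seen from $j$, and $j$ is funded to the extent $R_j(v)^{-2}$.

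We begin with the properties of $F$ and $G$ that we need.

\begin{lemma}\label{lem:kernel}
Let $t,t'\ge0$ satisfy $t-1/K\le t'\le t$. Then:
\begin{enumerate}
\item[(i)] $f(t)\le\beta F(t)$ and $g(t)\le\beta G(t)$;
\item[(ii)] $\frac14\big(F(t)-2^{-\beta}\big)\le G(t')\le F(t)$;
\item[(iii)] $f(t)\le4g(t')$;
\item[(iv)] $G(t)-G(t')\le16g(t)/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate for $f$, and follows for $g$ from $s\gamma'(s)\le\gamma(s)$. The upper bound in (ii) follows from $\gamma(s)\le\min\{s,1\}$.

The lower bound in (ii), and part (iii), are trivial for $t\le1/2$. For $t>1/2$, we have $t'>1/4$ and $(t')^\beta\ge t^\beta(1-2/K)^\beta\ge t^\beta/2$. Hence $G(t')\ge\frac12\min\{t^\beta/2,1\}\ge F(t)/4$. If also $t\le1$, then $g(t')=\beta(t')^\beta/2\ge f(t)/4$; if $t>1$, then $f(t)=0$.

In (iv), both sides vanish for $t\le1/4$. For $t>1/4$, let $s=t^\beta$ and $s'=\max\{t',1/4\}^\beta$. Then $s\ge s'\ge s(1-4\beta/K)\ge s/2$. By concavity,
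\[
\gamma(s)-\gamma(s')\le(s-s')\,\gamma'(s/2)\le\frac{4\beta s}K\cdot4\gamma'(s)=\frac{16g(t)}K.\qedhere
\]
\end{proof}

Each facility has its own function $R_j$, but all of these are comparable to
\[
R(v)=1+\sum_{\ell\in P}c_\ell F(d_\ell/v).
\]

\begin{lemma}\label{lem:compare}
If $v\ge d_j$, then $R(v)/4\le R_j(v)\le R(v)$. This holds for any non-negative numbers $d_\ell$ and $d_\ell^j$ that satisfy \eqref{eq:seen}.
\end{lemma}
\begin{proof}
By \eqref{eq:seen}, Lemma~\ref{lem:kernel}(ii) applies with $t=d_\ell/v$ and $t'=d_\ell^j/v$. It gives the upper bound, and also $R_j(v)\ge1+\frac14\big(R(v)-1-M2^{-\beta}\big)\ge R(v)/4$.
\end{proof}

We can now bound the spending and the welfare of the rule.

\begin{lemma}\label{lem:welfare}
The Leave-Out rule satisfies $\sum_{j\in P}c_jz_j\le16$. Moreover, $\sum_{j\in P}c_jd_jz_j\ge\frac1{20}\sum_{j\in S}c_jd_j$ for every feasible $S\subseteq P$.
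\end{lemma}
\begin{proof}
Note that $\sum_jc_jf(d_j/v)=-vR'(v)$ for almost all $v$, and that $f(d_j/v)>0$ implies $v/2<d_j\le v$. Let $H=1/R$. This function is non-decreasing, takes values in $(0,1]$, and has derivative $-R'/R^2$. By Lemma~\ref{lem:compare},
\[
\sum_jc_jz_j\le16\int_0^\infty\frac{-R'(v)}{R(v)^2}\,dv=16\int_0^\infty H'(v)\,dv\le16,
\]
and
\[
\sum_jc_jd_jz_j\ge\frac12\int_0^\infty vH'(v)\,dv=\frac12\int_0^\infty\big(H(\infty)-H(v)\big)\,dv .
\]
Let $\theta(v)=\min\{1,\sum_{\ell:\,d_\ell\ge v}c_\ell\}$. We have $R(\infty)\le1+M2^{-\beta}\le2$. Since $F(1)-F(0)\ge1/2$, we also have $R(v)\ge R(\infty)+\theta(v)/2$. Therefore
\[
H(\infty)-H(v)\ge\frac{\theta(v)/2}{R(\infty)\,\big(R(\infty)+\theta(v)/2\big)}\ge\frac{\theta(v)}{10}.
\]
Finally, for feasible $S$ we have $\sum_{j\in S}c_jd_j=\int_0^\infty\sum_{j\in S:\,d_j\ge v}c_j\,dv\le\int_0^\infty\theta(v)\,dv$.
\end{proof}

The next lemma is the core of the proof. It describes the effect of a single additional approval.

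\begin{lemma}\label{lem:step}
Suppose that an agent changes her report from $B$ to $B\cup\{k\}$, where $k\in P\setminus B$, and let $\Delta_j$ be the resulting change in $z_j$. Then:
\begin{enumerate}
\item[(a)] $\Delta_j\le0$ for every $j\ne k$;
\item[(b)] $\Delta_j=0$ for every $j\in B\cap P$ with $r_j>r_k$;
\item[(c)] $\sum_{j:\,r_j\le r_k}r_jc_j\Delta_j\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ne k$, the density $d_j$ does not change. The only term of $R_j$ that can change is that of $k$, and it cannot decrease. This proves (a). If $j\in B$ and $r_j>r_k$, then the agent belongs to $N_j$, so $d_k^j$ does not change. This proves (b).

For (c), we raise the density of $k$ continuously. Start from the old profile. In the formulas for $R$, and for $R_j$ and $z_j$ with $r_j\le r_k$, replace $d_k$ by a variable $\delta\in[r_kn_k,\,r_k(n_k+1)]$. Keep all the numbers $d_\ell^j$ at their old values. Inequality \eqref{eq:seen} remains valid for these $j$, so Lemma~\ref{lem:compare} applies throughout. At the right endpoint, each such $z_j$ with $j\ne k$ has its new value. The value of $z_k$ there is at most its new value, because adding the agent to $N_k$ can only decrease the numbers $d_\ell^k$. It therefore suffices to show that
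\[
\Psi(\delta)=\sum_{j:\,r_j\le r_k}\frac{r_j}{r_k}\,c_jz_j
\]
is non-decreasing. At $\delta=0$ we have $z_k=0$, and the other $z_j$ are continuous, so we only need to consider $\delta>0$.

\medskip\noindent\emph{The derivative of $\Psi$.}
Let $E=\{j\ne k:r_j=r_k\}$ and $L=\{j:r_j<r_k\}$. Suppressing the argument $v$, write
\[
f_k=f(\delta/v),\qquad f_j=f(d_j/v)\ \text{ for } j\ne k,\qquad D=\sum_{\ell\in L}c_\ell\,g(d_\ell^k/v).
\]
The functions $F$ and $G$ are Lipschitz and piecewise smooth. Hence each $z_j$ is locally Lipschitz in $\delta>0$, and we may differentiate under the integral sign. For $j\in E\cup L$, only the term $c_kF(\delta/v)$ of $R_j$ depends on $\delta$, so
\[
\delta\,\frac{dz_j}{d\delta}=-2c_k\int_0^\infty\frac{f_kf_j}{R_j^3}\,\frac{dv}v .
\]
For $z_k$, we differentiate the first of its two formulas. In $R_k(\delta/t)$, the term of $k$ itself is $c_kF(t)$, which does not depend on $\delta$. The other terms are $c_\ell F(d_\ell t/\delta)$ or $c_\ell G(d_\ell^kt/\delta)$. After substituting $v=\delta/t$, we get
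\[
\delta\,\frac{dz_k}{d\delta}=2\int_0^\infty\frac{f_k}{R_k^3}\Big(\sum_{\ell\ne k:\,r_\ell\ge r_k}c_\ell f_\ell+D\Big)\frac{dv}v .
\]
We discard the non-negative terms with $r_\ell>r_k$, and use $r_j/r_k\le1/K$ for $j\in L$. This gives
\begin{equation}\label{eq:der}
\delta\,\Psi'(\delta)\ge2c_k\int_0^\infty f_k\bigg[\frac D{R_k^3}-\sum_{j\in E}c_jf_j\Big(\frac1{R_j^3}-\frac1{R_k^3}\Big)-\frac1K\sum_{j\in L}\frac{c_jf_j}{R_j^3}\bigg]\frac{dv}v .
\end{equation}
We show that the bracket is non-negative whenever $f_k>0$. Fix such a $v$, so that $v\ge\delta$. Only facilities $j$ with $f_j>0$ contribute to the two sums, and for these $v\ge d_j$.

\medskip\noindent\emph{Facilities of lower rate.}
Let $j\in L$ with $f_j>0$. By Lemma~\ref{lem:compare}, $R_j\ge R/4\ge R_k/4$. By \eqref{eq:seen}, $d_j-v/K\le d_j^k\le d_j$, so Lemma~\ref{lem:kernel}(iii) gives $f_j\le4g(d_j^k/v)$. Hence
\begin{equation}\label{eq:low}
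\frac1K\sum_{j\in L}\frac{c_jf_j}{R_j^3}\le\frac{256}K\cdot\frac D{R_k^3}.
\end{equation}

\noindent\emph{Facilities of equal rate.}
Let $j\in E$ with $f_j>0$. The functions $R_j$ and $R_k$ differ only in the terms of $L$. For $\ell\in L$, inequality \eqref{eq:seen} gives $d_\ell^j\ge d_\ell-v/K\ge d_\ell^k-v/K$. By the monotonicity of $G$ and Lemma~\ref{lem:kernel}(iv),
\[
R_k-R_j=\sum_{\ell\in L}c_\ell\big(G(d_\ell^k/v)-G(d_\ell^j/v)\big)\le\frac{16D}K .
\]
So $R_j\ge(1-\eta)R_k$, where $\eta=16D/(KR_k)$. Lemma~\ref{lem:kernel}(i) gives $D\le\beta R_k$ and $\sum_{j\in E}c_jf_j\le\beta R_k$. In particular $\eta\le16\beta/K\le1/8$, and thus $(1-\eta)^{-3}\le1+4\eta$. Hence
\begin{equation}\label{eq:equal}
\sum_{j\in E}c_jf_j\Big(\frac1{R_j^3}-\frac1{R_k^3}\Big)\le\beta R_k\cdot\frac{4\eta}{R_k^3}=\frac{64\beta}K\cdot\frac D{R_k^3}.
\end{equation}
Since $64\beta+256\le K$, inequalities \eqref{eq:low} and \eqref{eq:equal} show that the bracket in \eqref{eq:der} is non-negative.
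\end{proof}

Strategyproofness follows by correcting a false report in the right order.

\begin{lemma}\label{lem:sp}
The Leave-Out rule is strategyproof.
\end{lemma}
\begin{proof}
Approvals outside $P$ play no role. Consider an agent with approval set $A\subseteq P$ who reports $B\subseteq P$. We transform $B$ into $A$ without ever decreasing her utility. First, delete the facilities of $B\setminus A$ one at a time. By Lemma~\ref{lem:step}(a), no $z_j$ with $j\in A$ decreases.

Next, add the facilities of $A\setminus B$ in non-increasing order of rate. When $k$ is added, every $j\in A$ with $r_j>r_k$ is already in the report, and so $\Delta_j=0$ by (b). The change in her utility is therefore
\[
\sum_{j\in A:\,r_j\le r_k}r_jc_j\Delta_j\ \ge\sum_{j\in P:\,r_j\le r_k}r_jc_j\Delta_j\ \ge\ 0,
\]
where the first inequality uses (a) and $k\in A$, and the second is (c).
\end{proof}

To preserve strategyproofness, the rounding step must reproduce the fractional solution exactly, up to a fixed factor.

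\begin{lemma}\label{lem:round}
Let $p\in[0,1]^P$ satisfy $\sum_jc_jp_j\le1$. There is a distribution over feasible sets in which each $j$ is built with probability exactly $p_j/2$.
\end{lemma}
\begin{proof}
Order the facilities by non-increasing cost, and assign to them consecutive half-open intervals of lengths $p_j$, starting at $0$. Let $\varphi(u)$ be the cost of the facility whose interval contains $u$, or $0$ if there is none. Then $\varphi$ is non-increasing and $\int_0^\infty\varphi\le1$.

Draw $U$ uniformly from $[0,1)$, and select the facilities whose intervals contain one of the points $U,U+1,U+2,\dots$ Facility $j$ is selected with probability $p_j$. The facility at $U$ is feasible on its own. The other selected facilities have total cost $\sum_{s\ge1}\varphi(U+s)\le\int_U^\infty\varphi\le1$. Build one of these two sets, each with probability $1/2$.
\end{proof}

We can now define the mechanism for arbitrary costs and values.

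\begin{tcolorbox}[title=Leave-Out mechanism]
\begin{enumerate}
\item For every facility $j$, round $w_j/c_j$ down to $r_j=2^{e_j}$, where $e_j$ is an integer.
\item Choose $h\in\{0,\dots,\kappa-1\}$ uniformly at random, and let $P_h=\{j:e_j\equiv h\pmod\kappa\}$.
\item Run the Leave-Out rule on $P_h$ to obtain $z$.
\item Apply Lemma~\ref{lem:round} to $p_j=\dfrac{r_jc_j}{w_j}\cdot\dfrac{z_j}{16}$, for $j\in P_h$. In the general setting, locate all built facilities at $1/2$.
\end{enumerate}
\end{tcolorbox}

\begin{theorem}\label{thm:main}
The Leave-Out mechanism is strategyproof. Its approximation ratio is at most $1280\kappa$ in the voting setting and at most $2560\kappa$ in the general setting, where $\kappa=O(\log\log m)$. For rational costs and values, its output distribution can be computed exactly in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:loc}, it suffices to consider the voting setting. The rates in $P_h$ are separated, since distinct ones differ by a factor of at least $2^\kappa=K$. We have $p_j\le z_j/16$, so Lemma~\ref{lem:round} applies by Lemma~\ref{lem:welfare}. Given $h$, the expected utility of agent $i$ is
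\[
\sum_{j\in A_i\cap P_h}w_j\,\frac{p_j}2=\frac1{32}\sum_{j\in A_i\cap P_h}r_jc_jz_j .
\]
Since $h$ and $P_h$ do not depend on the reports, strategyproofness follows from Lemma~\ref{lem:sp}.

Let $O$ be an optimal set. By Lemma~\ref{lem:welfare} and $r_jc_j\ge w_j/2$, the expected welfare given $h$ is
\[
\frac1{32}\sum_{j\in P_h}c_jd_jz_j\ge\frac1{640}\sum_{j\in O\cap P_h}c_jd_j\ge\frac1{1280}\sum_{j\in O\cap P_h}w_jn_j .
\]
The sets $P_h$ partition $[m]$, so averaging over $h$ gives the ratio.

For the running time, substitute $s=t^\beta$ to get $z_j=\int_{2^{-\beta}}^1R_j(d_j/s^{1/\beta})^{-2}\,ds$. On this interval, $R_j(d_j/s^{1/\beta})$ is a piecewise linear function of $s$ with $O(m\beta)$ pieces. Its breakpoints and coefficients are rationals of polynomial length. Since
\[
\int_{s_1}^{s_2}\frac{ds}{(a+bs)^2}=\frac{s_2-s_1}{(a+bs_1)(a+bs_2)},
\]
each $z_j$ is a rational number that can be computed in polynomial time. Finally, the sets in Lemma~\ref{lem:round} change at only $O(m)$ values of $U$, so the distribution can be listed explicitly.
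\end{proof}

We conclude the section by observing that some loss is unavoidable.

\begin{theorem}\label{thm:two}
Even for unit values, every strategyproof mechanism has ratio at least $2t/(t+2)$, where $t=\lfloor\sqrt{m-1}\rfloor$.
\end{theorem}
\begin{proof}
Let $\rho$ be the ratio, and consider the instances in the proof of Theorem~\ref{thm:det}. When agent $0$ approves $C$, the expected number of small facilities built is at least $(m-1)/\rho-t$. So some $a\in C$ is built with probability at least $1/\rho-1/t$. By strategyproofness, the same bound holds when she approves only $a$. In that instance the optimum is $t$, and the expected welfare is at most $1+t(1-1/\rho+1/t)$. Hence $t/\rho\le2+t-t/\rho$.
\end{proof}

\section{Conclusion and open problems}
Under a budget, truthfulness costs at most a factor of $O(\log\log m)$ in social welfare, provided that the mechanism may randomize and may look beyond approval scores. The main open question is whether a constant factor is possible. The only non-constant loss in our proof comes from separating the rates by $K=\Theta(\log m)$, which is needed in \eqref{eq:equal}. A constant ratio would thus follow from a way of handling rates that are close but unequal, in the presence of many nearly tied facilities.

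Our mechanism is strategyproof in expectation only. Random-Scale is a distribution over deterministic strategyproof mechanisms, and we do not know whether any such distribution has ratio $o(\log m)$ for unit values. For deterministic mechanisms that are not anonymous, the gap between $\sqrt m$ and $m$ remains. Finally, it would be interesting to allow public values that differ from agent to agent, which would capture facility location with known positions in arbitrary metric spaces.

\end{document}
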